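\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newcommand{\K}{{\mathbb K}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\xx}{{\bf x}}
\newcommand{\ff}{{\bf f}}
\newcommand{\cc}{{\bf c}}
\newcommand{\uu}{{\bf u}}
\newcommand{\adj}{{\rm adj}}
\newcommand{\demo}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Homogeneous divisors and the lifting of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Short proofs are given of the three main theorems of Simis and Toh\v aneanu on homogeneous divisors.
These concern Cramer ideals, the homogenization of binary weighted homogeneous polynomials, and the addition of a free divisor to a nonfree one.
The resolutions come directly from the Koszul complex and the Hilbert--Burch theorem, and all the linear type assertions follow from one cancellation argument.
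The addition theorem is obtained in a stronger form.
\end{abstract}
\maketitle

\section*{Introduction}

Let $F$ be a reduced form in a polynomial ring $R$ over a field of characteristic zero.
Following Saito \cite{Sa}, one calls $F$ a {\em free divisor} if the derivations of $R$ preserving $\langle F\rangle$ form a free module.
Splitting off the Euler derivation leaves the syzygies of the partial derivatives, so freeness means that the {\em gradient ideal} $J_F$ has a free syzygy module.
One also wants to know whether $J_F$ is {\em of linear type}, that is, whether its symmetric algebra maps isomorphically onto its Rees algebra.

In their study of these properties, Simis and Toh\v aneanu single out three main results, namely \cite[Theorems 1.15, 2.6 and 2.12]{ST}.

The first describes certain ideals generated by three ternary forms as ideals of minors fixing a column.
Their resolution is taken from Andrade and Simis \cite[Theorem D]{AS}, a result which also underlies the much more general structure theorem of \cite{BFRS}.

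The second resolves $J_F$ and shows that it is of linear type, where $F$ is the homogenization of a binary weighted homogeneous polynomial.
Its proof calls on a freeness criterion from \cite{To}, a linear type criterion from \cite{NS} and the Buchsbaum--Eisenbud acyclicity criterion.
Buchweitz and Conca \cite[Theorem 3.5]{BC} gave a direct treatment of the freeness question.
Syzygy matrices in the nonfree case appear in \cite[Proposition 5.10]{ABM}, and free curves with a linear syzygy are classified in \cite{BGL}.

The third passes from a free divisor $h$ to the free divisor $h(w^d-v^mh)$, where $v,w$ are new variables.
Related constructions of free divisors are found in \cite{MS} and \cite[Sections 4 and 5]{BC}.
The harder part of the theorem is that linear type is preserved.
The only proof of this known to us is the original one, which estimates the codimension of every Fitting ideal and then applies the theorems of Avramov--Herzog \cite{AH} and Herzog--Simis--Vasconcelos \cite{HSV} on Koszul homology.

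The goal of this note is to prove all three results without any of these criteria.
They are stated below as Theorem~\ref{cramer}, Theorem~\ref{binary} and Theorem~\ref{addition}.
In each case we find the whole syzygy module at once, so there is no candidate complex to be tested for exactness.
As to linear type, each gradient ideal becomes $2$-generated when one evident element is inverted: the homogenizing variable in one case, and $h$ in the other.
Modulo that same element, the equations of the symmetric algebra are simple enough for their relations to be read off.
These two facts suffice.
The argument also shows that, in the addition theorem, linear type is preserved whether or not $h$ is free, and that both implications have converses.

The first section sets down the tools and deals with Cramer ideals.
The second section treats the two families of divisors.
A remark after each theorem records which steps come from earlier work.

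\section{Ideal theoretic tools}

Throughout, $\K$ is a field of characteristic zero and $R$ is a standard graded polynomial ring over $\K$.

\subsection{Syzygies.}
Write $Z(\ff)$ for the module of syzygies of a sequence $\ff=(f_1,\ldots,f_r)$.
For forms, it is graded so that $(a_1,\ldots,a_r)$ has the common degree of the products $a_if_i$.
We use two textbook facts (\cite[Corollary 17.5 and Theorem 20.15]{E}).

\smallskip

{\bf (K)} The Koszul complex of a regular sequence $\uu$ is acyclic; in particular, the Koszul relations generate $Z(\uu)$.
If $\uu$ consists of three forms of degrees $e_1,e_2,e_3$ with sum $e$, then $Z(\uu)$ is the set of cross products $\uu\times\cc$ and has the minimal resolution
$$0\to R(-e)\to \bigoplus_{i=1}^3R(e_i-e)\to Z(\uu)\to 0.$$

{\bf (HB)} Suppose that the maximal minors of an $r\times(r+1)$ matrix over $R$ have no common factor and generate a proper ideal.
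Then this ideal is perfect of codimension $2$, and the rows of the matrix are a basis of the syzygies of the signed minors.

\smallskip

Recall also that the partial derivatives of a reduced form $F$ have no common factor.
Indeed, an irreducible common factor would divide $F$ by Euler's formula, and would then be a repeated factor of $F$.

\subsection{Symmetric algebras.}
The symmetric algebra $\Sym(J)$ of a nonzero ideal $J=\langle \ff\rangle\subset R$ is the quotient of $R[T_1,\ldots,T_r]$ by the linear forms $\sum a_iT_i$ with $(a_i)\in Z(\ff)$.
The kernel of its map onto the Rees algebra is its $R$-torsion.
Hence $J$ is of linear type exactly when $\Sym(J)$ is a domain.

The next lemma combines two standard devices: inverting a nonzerodivisor, and the lifting of relations familiar from flat deformations.

\begin{lem}\label{lift}
Let $\Sym(J)=B/\langle p_1,\ldots,p_k\rangle$, where $B\supset R$ is a domain, and let $0\neq t\in R$. Assume that
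\begin{enumerate}
\item[{\rm (a)}] $JR[1/t]$ is generated by two coprime elements of $R[1/t]$;
\item[{\rm (b)}] every syzygy of $p_1,\ldots,p_k$ over $B/tB$ lifts to a syzygy over $B$.
\end{enumerate}
Then $J$ is of linear type. Condition {\rm (b)} holds if the $p_i$ form a regular sequence modulo $t$.
\end{lem}
\demo
Suppose that $tP=\sum a_ip_i$ in $B$.
By (b), after subtracting a syzygy from $(a_i)$ we may assume that $t$ divides every $a_i$.
Cancelling $t$ gives $P\in\langle p_1,\ldots,p_k\rangle$.
Thus $\Sym(J)$ embeds in
$$\Sym(J)[1/t]\simeq R[1/t][T_1,T_2]/\langle bT_1-aT_2\rangle,$$
where $a,b$ are the generators in (a).
This ring is a domain, since a linear form with coprime coefficients over a factorial ring is prime.
The last assertion follows from (K), as Koszul relations lift.
\qed

\subsection{Cramer ideals.}
Let $R=\K[x,y,z]$, $\fm=\langle x,y,z\rangle$ and $\xx=(x,y,z)^t$.
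Let $I$ be generated by the entries of a column $\ff$ of three forms of degree $d$.
In what follows, $G$ denotes a $3\times 3$ matrix of forms of a common degree $s$, and $M=[\,\xx\mid G\,]$.
Up to sign, the maximal minors of $M$ are $\det G$ and the entries of $\adj(G)\xx$.

We keep the terminology of \cite{ST}.
The ideal $I$ is a {\em Cramer ideal with fixed column $\xx$ and companion $g$} if, for some $G$ with $\det G=g\neq0$, the entries of $\adj(G)\xx$ generate $I$.
It has {\em saturation exponent $1$} if $I\neq I:\fm=I^{\rm sat}$.
In that case it satisfies {\em condition GSC with saturation pivot $g$} if $g\in I^{\rm sat}\setminus I$ is a form and $g\xx=G\ff$ for some $G$ such that $I_3(M)$ has codimension $2$.

\begin{thm}\label{cramer}
Let $I\subset R$ be an ideal of codimension $2$ with three minimal generators, all forms of degree $d\geq2$.
Assume that $I$ has saturation exponent $1$ and satisfies {\rm GSC} with pivot $g$. Then:
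\begin{enumerate}
\item[{\rm (i)}] $I$ is a Cramer ideal with fixed column $\xx$ and companion $g$, and $\deg g=d-1+s$ with $s\geq1$.
\item[{\rm (ii)}] $I^{\rm sat}=\langle I,g\rangle$.
\item[{\rm (iii)}] $d$ is odd.
\item[{\rm (iv)}] $\deg g=\frac32(d-1)$, and ${\rm indeg}(I^{\rm sat}/I)\geq d+1$ exactly when $d\geq5$.
\item[{\rm (v)}] $R/I$ has the minimal graded free resolution
$$0\to R\bigl(-\tfrac{3d+3}{2}\bigr)\to R\bigl(-\tfrac{3d+1}{2}\bigr)^3\to R(-d)^3\to R.$$
\end{enumerate}
In the other direction, if $I$ is a Cramer ideal with fixed column $\xx$ and companion $g$, and $I\neq I^{\rm sat}$, then $I$ has saturation exponent $1$ and satisfies {\rm GSC} with pivot $g$.
\end{thm}
\demo
The matrix $M$ has rank $3$, and its kernel contains both $(-g,\ff)$ and $(-\det G,\adj(G)\xx)$.
The entries of each vector have no common factor, so the second vector is $c$ times the first for a nonzero $c\in\K$.
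Dividing the first column of $G$ by $c$ and multiplying $f_1$ by $c$, we arrange that
\begin{equation}\label{minors}
g=\det G,\qquad \ff=\adj(G)\xx.
\end{equation}
Hence $d=2s+1$ and $\deg g=3s$, which gives (i) and (iii).

By (HB), the ideal $\langle I,g\rangle=I_3(M)$ is perfect of codimension $2$, hence saturated.
Since $\fm g\subset I$, it equals $I^{\rm sat}$.
This proves (ii). As $g\notin I$, the initial degree of $I^{\rm sat}/I$ is $3s$, and (iv) follows.

Again by (HB), each syzygy of $(-g,\ff)$ is $\cc M=(\cc\xx,\cc G)$ for a unique row $\cc\in R^3$.
The syzygies of $\ff$ are those with first coordinate zero.
Thus $\cc\mapsto\cc G$ is an isomorphism
$$Z(x,y,z)(-3s)\simeq Z(\ff),$$
and (v) follows from (K).

For the converse, choose $G$ and $\ff$ as in (\ref{minors}).
Then $g\xx=G\ff$, and $I_3(M)=\langle I,g\rangle$ is a proper ideal containing $I$.
So (HB) applies as before, and $\langle I,g\rangle=I^{\rm sat}$ has codimension $2$.
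Since $\fm g\subset I\neq I^{\rm sat}$, we get $g\notin I$ and $I^{\rm sat}=I:\fm$.
\qed

\begin{rmk}
Items (i)--(iv) are obtained essentially as in \cite{ST}, where starting from the resolution of $\langle I,g\rangle$ is also mentioned as a possible route to (v).
The savings lie in the displayed isomorphism, which replaces \cite[Theorem D]{AS}, and in the converse, which needs no bound on the degrees of syzygies.
\end{rmk}

\section{Gradient ideals of two families of divisors}

\subsection{Homogenizing a binary weighted homogeneous polynomial.}
Divisors in \cite{ST} are assumed to be reduced; we include this assumption in the statement.

\begin{thm}\label{binary}
Let $f\in\K[x,y]$ be reduced, non-homogeneous and of degree $d\geq3$, with $f=axf_x+byf_y$ for rational numbers $a,b>0$.
Let $F\in R=\K[x,y,z]$ be its homogenization. Then $J_F$ is of linear type. Moreover:
\begin{enumerate}
\item[{\rm (1)}] If neither $a$ nor $b$ equals $1/d$, then $J_F$ is perfect, with minimal graded free resolution
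$$0\to R(-2d+3)\oplus R(-d)\to R(-d+1)^3\to J_F\to0.$$
\item[{\rm (2)}] If $a$ or $b$ equals $1/d$, then $J_F$ is not perfect, and has minimal graded free resolution
$$0\to R(-2d+1)\to R(-d)\oplus R(-2d+2)^2\to R(-d+1)^3\to J_F\to0.$$
\end{enumerate}
\end{thm}
\demo
Set $\alpha=da-1$ and $\beta=db-1$. These are not both zero, as $f$ is not homogeneous.
A monomial $x^iy^jz^k$ of $F$ has $ai+bj=1$ and $i+j+k=d$, whence $k=\alpha i+\beta j$. Therefore
\begin{equation}\label{linear}
\alpha xF_x+\beta yF_y=zF_z.
\end{equation}
In particular, $J_FR[1/z]$ is generated by $F_x,F_y$, and these are coprime in $R[1/z]$ because $F$ is reduced.
So Lemma~\ref{lift}(a) holds with $t=z$.
In each case we find the syzygies and then check (b) for $B=R[T_1,T_2,T_3]$.
A bar denotes reduction modulo $z$.

\smallskip

(1) Here $\uu=(\alpha x,\beta y,-z)$ is a regular sequence.
By (\ref{linear}) and (K), one has $(F_x,F_y,F_z)=\uu\times\cc$ for a vector $\cc$ of forms of degree $d-2$.
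By (HB), $\uu$ and $\cc$ are a basis of the syzygies, which gives the resolution.

The equations of $\Sym(J_F)$ are $p=\sum u_iT_i$ and $q=\sum c_iT_i$.
Now $\bar p=\alpha xT_1+\beta yT_2$ is irreducible.
It does not divide $\bar q$, for otherwise $\bar\uu\times\bar\cc=0$ and $z$ would divide all the partial derivatives.
So $\bar p,\bar q$ is a regular sequence, and (b) holds.

\smallskip

(2) By symmetry, assume $\alpha=0\neq\beta$.
Since $k=\beta j$, the only monomial of $F$ not divisible by $z$ is $x^d$.
Hence $\bar F_x$ is a nonzero scalar multiple of $x^{d-1}$, and $\uu=(F_x,y,z)$ is a regular sequence.

By (\ref{linear}), $F_y=zH$ and $F_z=\beta yH$ for a form $H$ of degree $d-2$.
Thus $J_F=\langle F_x,yH,zH\rangle$, with $F_x$ and $H$ coprime.
The first coordinate of any syzygy of these generators is then divisible by $H$.
So $(c_1,c_2,c_3)\mapsto(Hc_1,c_2,c_3)$ is an isomorphism
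$$Z(F_x,y,z)(-d+2)\simeq Z(F_x,yH,zH).$$
By (K) we obtain the stated minimal resolution, whose length shows that $J_F$ is not perfect.

The equations of $\Sym(J_F)$ are accordingly the entries of ${\bf p}=\uu\times{\bf T}$, where ${\bf T}=(HT_1,T_2,T_3)$.
Both $\uu$ and ${\bf T}$ are syzygies of ${\bf p}$, and
$$\bar{\bf p}=(yT_3,\;-\bar F_xT_3,\;\bar F_xT_2-y\bar HT_1).$$
The third coordinate of any syzygy of $\bar{\bf p}$ is divisible by $T_3$, so we can make it zero by subtracting a multiple of $\bar{\bf T}$.
What is left is a multiple of $(\bar F_x,y,0)=\bar\uu$, since $\bar F_x$ and $y$ are coprime.
Thus every syzygy lifts, and (b) holds.
\qed

\begin{rmk}
Relation (\ref{linear}) and the factor $H$ appear in \cite{ST}.
The first paragraph of case (1) is the Koszul complex argument of \cite[Section 3]{BC}.

The proof shows that $F$ is free exactly when neither $x^d$ nor $y^d$ occurs in $f$.
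This condition should replace the divisibility condition in \cite[Corollary 2.7]{ST}.
For instance, $f=y(x^2+y^3)$ is divisible by $y$ but falls under case (2).
\end{rmk}

\subsection{The addition theorem.}
Let $R_0=\K[x_1,\ldots,x_{n-2}]$ and $R=R_0[v,w]$.
In the notation below, \cite[Theorem 2.12]{ST} consists of (i), the ``if'' part of (ii), and the ``if'' part of (iii) for free $h$.

\begin{thm}\label{addition}
Let $h\in R_0$ be a reduced form of degree $d-m\geq2$, where $m\geq0$.
Put $g=w^d-v^mh$ and $f=gh$. Then:
\begin{enumerate}
\item[{\rm (i)}] $g$ is not a free divisor.
\item[{\rm (ii)}] $f$ is a free divisor if and only if $h$ is.
\item[{\rm (iii)}] $J_f\subset R$ is of linear type if and only if $J_h\subset R_0$ is.
\end{enumerate}
\end{thm}
\demo
Both $g$ and $f$ are reduced, since $g$ is coprime to $g_w=dw^{d-1}$ and to $h$.

\smallskip

(i) We have $R/J_g=(R_0[v]/J_{v^mh})\otimes_\K\K[w]/\langle w^{d-1}\rangle$.
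The ideal $J_{v^mh}$ is not principal, because $v^mh$ has at least two distinct linear factors or an irreducible nonlinear factor over $\overline\K$, so its partial derivatives are not all proportional.
Tensoring the minimal resolutions of the two factors shows that $R/J_g$ has projective dimension at least $2+1$.
Hence the syzygy module of $J_g$ is not free.

\smallskip

(ii) Assume $m\geq1$ for now, and set $H=w^d-2v^mh$.
Up to nonzero scalars, the partial derivatives of $f$ are
\begin{equation}\label{gens}
Hh_{x_1},\ \ldots,\ Hh_{x_{n-2}},\quad v^{m-1}h^2,\quad w^{d-1}h.
\end{equation}
Attach to them variables $T_1,\ldots,T_{n-2},V,W$, and write syzygies as linear forms.
Then $L=\sum a_iT_i+bV+cW$ is a syzygy when
\begin{equation}\label{relation}
H\Bigl(\sum a_ih_{x_i}\Bigr)+h\,\bigl(bv^{m-1}h+cw^{d-1}\bigr)=0.
\end{equation}
With $E=\frac1{d-m}\sum x_iT_i$, two syzygies are
$$p=E+2vV-wW,\qquad q=w^{d-1}V-v^{m-1}hW,$$
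the first by Euler's formula for $h$.

As $H$ and $h$ are coprime, (\ref{relation}) forces $\sum a_ih_{x_i}=\lambda h$ for a unique $\lambda\in R$.
For the syzygy $L-\lambda p$, both parentheses in (\ref{relation}) vanish.
So it is, in a unique way, a syzygy of the $h_{x_i}$ plus a multiple of $q$.
In other words,
\begin{equation}\label{split}
Z(\nabla f)=\bigl(Z(\nabla h)\otimes_{R_0}R\bigr)\oplus Rp\oplus Rq.
\end{equation}
This graded module is free if and only if $Z(\nabla h)$ is.

\smallskip

(iii) Let $A$ be the symmetric algebra of $J_h$ over $R_0$, and let $B=A[v,w,V,W]$.
By (\ref{split}), $\Sym(J_f)=B/\langle q,p\rangle$, where $E$ is read in $A$.

Suppose that $A$ is a domain. We apply Lemma~\ref{lift} with $t=h$.
Condition (a) holds, as $J_fR[1/h]=\langle v^{m-1},w^{d-1}\rangle$.
In $B/hB=(A/hA)[v,w,V,W]$, the equation $q$ becomes the monomial $w^{d-1}V$.
Further, $p$ reduces to $E+2vV$ modulo $w$, and to $E-wW$ modulo $V$.
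Both of these polynomials over $A/hA$ have an invertible leading coefficient, so they are nonzerodivisors.
Thus, if $w^{d-1}V$ divides a product $pP$ in $B/hB$, its factors can be extracted from $P$ one at a time.
Hence $q,p$ is a regular sequence modulo $h$, and $J_f$ is of linear type.

Conversely, the substitution $(v,w,V,W)\mapsto(1,0,-E/2,0)$ kills $p$ and $q$, so it gives a left inverse of $A\to\Sym(J_f)$.
Therefore $A$ is a domain whenever $\Sym(J_f)$ is.

\smallskip

Finally, let $m=0$.
Then $f_v=0$, but $J_f$ still contains $2h^2=w\cdot w^{d-1}h-Hh$.
So (\ref{gens}) generates $J_f$ if $v^{m-1}$ is read as $1$.
The proofs of (ii) and (iii) apply to these generators, with $p=E+2V-wW$ and $q=w^{d-1}V-hW$.
(Freeness of the syzygy module does not depend on the choice of homogeneous generators.)
\qed

\begin{rmk}
Up to normalization, $p$ and $q$ are the syzygies used in \cite{ST}.
The decomposition (\ref{split}) reflects the fact that
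$$J_f=H\,J_h+h\,\langle v^{m-1}h,w^{d-1}\rangle$$
is a {\em liaison addition} in the sense of Schwartau \cite{Sc}, and the coprimality step is the usual one for that construction.
Liaison addition was brought to the study of Jacobian ideals of arrangements by Migliore, Nagel and Schenck; see \cite[Theorem 4.5]{MN} and the references there.
\end{rmk}

\end{document}
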